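\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diam}{diam}

\title{How curved is a cycle?\\ Optimal entropic curvature bounds for abelian Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kamtue, Liu, M\"unch and Peyerimhoff showed that a random walk on a finite abelian
Cayley graph has entropic curvature at least $Q_{\min}/(50r^4)$, where $r$ is the
largest order of a generator. We replace $1/50$ by the optimal constant $32$, and we
identify the optimal constant in their dimension bound. We prove that the curvature of
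the $n$-cycle with unit rates is asymptotic to $\kappa_*n^{-4}$, where $\kappa_*$ is
given by a variational problem. This closes the logarithmic gap between their upper
and lower bounds. Finally, we show that $r^{-4}$ is the true order of magnitude for most
generating sets of any fixed size in every finite abelian group, and we find the
optimal exponent for a bound in terms of the diameter.
\end{abstract}

\tableofcontents

\section{Introduction}

The entropic curvature $K_{ent}$ of a finite reversible Markov chain measures the
convexity of the entropy along the geodesics of a discrete transport metric. It is due
to Erbar and Maas \cite{EM} and Mielke \cite{Mi}. A condition $CD_{ent}(K,N)$ with an
additional dimension parameter was introduced in \cite{KLMP23}. The definitions are
recalled in Subsection \ref{sub:def}.

Let $\Gamma\ne\{0\}$ be a finite abelian group and $S=-S$ a generating set with
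$0\notin S$. A \emph{Cayley walk} is a chain on $\Gamma$ whose transitions between
distinct points are
\[ Q(x,x+s)=c(s)=c(-s)>0 \qquad (x\in\Gamma,\ s\in S). \]
We put $Q_{\min}=\min_s c(s)$ and $r=\max_s\ord(s)$, and we write $S_2$ for the set of
involutions in $S$. Kamtue, Liu, M\"unch and Peyerimhoff
\cite[Theorems 1.1, 3.4 and 3.5]{KLMP} proved that Cayley walks satisfy
\begin{equation}\label{eq:old}
CD_{ent}\Big(\frac{Q_{\min}}{50r^4},\infty\Big)\quad\text{and}\quad
CD_{ent}\big(0,\ 0.93|S\setminus S_2|+|S_2|\big).
\end{equation}
For cycles of length $n$ divisible by $4$ they obtained an upper curvature bound of
order $n^{-4}(\log n)^2$ \cite[Theorem 1.2]{KLMP}.

\subsection{Our results}

Section \ref{sec:lower} gives the best possible form of \eqref{eq:old}. The constant
$\nu$ below is defined in \eqref{eq:nu} by minimizing an elementary function of three
variables. It satisfies $0.822<\nu\le\sqrt3/2$.

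\begin{theorem}\label{thm:main}
Every Cayley walk satisfies $CD_{ent}(K,N)$ for
\[ (K,N)=\Big(\frac{32\,Q_{\min}}{r^4},\infty\Big)\quad\text{and}\quad
   (K,N)=\big(0,\ \nu|S\setminus S_2|+|S_2|\big). \]
The constant $32$ cannot be increased, and $\nu$ cannot be decreased.
\end{theorem}

A convex combination of the two inequalities gives $CD_{ent}(K,N)$ with
$K=32(1-t)Q_{\min}r^{-4}$ and $N=(\nu|S\setminus S_2|+|S_2|)/t$ for every $0<t<1$.

The constant $32$ is attained by hypercubes, where $r=2$. For large $r$ there is a
better constant, which we determine in Section \ref{sec:cycle}. Let $\kappa_n$ be the
curvature of $\Z_n$ with $S=\{\pm1\}$ and rate $c=1$. With rate $q$, the curvature is
$q\kappa_n$. Let $\mathcal C$ be the set of continuous functions $\rho$ on $[0,1]$ which
vanish at $0$ and $1$, are positive in between, and satisfy
$\log\rho\in H^2_{loc}(0,1)$.

\begin{theorem}\label{thm:cycle}
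We have
\[ \lim_{n\to\infty}n^4\kappa_n=\kappa_*:=\frac1{12}\,\inf_{\rho\in\mathcal C}
   \frac{\int_0^1\rho\,((\log\rho)'')^2}{\int_0^1\rho},\qquad
   3\pi^4\le\kappa_*\le\frac{32}9\pi^4 . \]
Cayley walks satisfy $K_{ent}\ge(\kappa_*-o(1))Q_{\min}r^{-4}$ uniformly as $r\to\infty$,
and $\kappa_*$ is optimal here.
\end{theorem}

In particular $292<\kappa_*<347$.

It is natural to suspect that $r$ is the wrong parameter once there are several
generators, and that a bound such as $K_{ent}\ge c\,Q_{\min}\diam^{-4}$ holds.
Section \ref{sec:upper} shows that this is false. For $s\in S$, let $R_s$ be the set of
sums of at most three elements of $S\setminus\{\pm s\}$, with repetitions and the empty
sum allowed.

\begin{theorem}\label{thm:general}\leavevmode
\begin{itemize}
\item[(a)] Every Cayley walk satisfies $K_{ent}\ge\min_{s\in S}c(s)\kappa_{\ord(s)}$.
Equality holds if some minimizer $s$ satisfies $\langle s\rangle\cap R_s=\{0\}$.
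\item[(b)] For $d\ge1$ and $0<\eta<1$ there is $C=C(d,\eta)$ with the following property.
Let $s_1,\dots,s_d$ be independent uniform elements of any finite abelian group, and let
$S=\{\pm s_1,\dots,\pm s_d\}\setminus\{0\}$. With probability at least $1-\eta$, either
$S$ is empty or the walk on $\langle S\rangle$ with rates $c\equiv q$ satisfies
\[ 32\,q\,r^{-4}\le K_{ent}\le C\,q\,r^{-4}. \]
\item[(c)] If $S$ consists of at most $d$ pairs $\{\pm s\}$, then
$K_{ent}\ge32\,Q_{\min}(2\diam+1)^{-4d}$. For every $d$, the exponent $4d$ is optimal.
\end{itemize}
\end{theorem}

We do not have closed forms for $\nu$ and $\kappa_*$, nor a matching upper bound for every
individual generating set. These problems are listed in Section \ref{sec:open}.

\subsection{Previous work on entropic curvature}

Erbar and Maas \cite[Proposition 5.4]{EM} proved $K_{ent}\ge0$ for Cayley walks, and
$K_{ent}\ge2Q_{\min}$ when $r=2$. Their Bochner formula, which builds on \cite{CDPP}, is our
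starting point. For other classes of chains see \cite{Mi,FM}. Intertwining curvature
\cite{MWZ} also bounds $K_{ent}$ from below. However, it is at most the Bakry--\'Emery
curvature, which vanishes on long cycles. We know of no earlier improvement of
\eqref{eq:old}.

Several ideas are taken from \cite{KLMP}: the decomposition into the orbits of single
generators, the observation that the Bochner formula controls second differences of
$\log\rho$, the use of piecewise linear test functions, and the local expression which
defines $\nu$. The logarithm in their upper bound comes from a Gaussian test density.

The main new ingredients are the telescoping estimate in Lemma \ref{lem:key}, the
continuum limit, and the localization argument in Proposition \ref{prop:tube}. The first
is a discrete counterpart of the inequality
$(\int\rho'^2/\rho)^2\le\int\rho\cdot\int\rho((\log\rho)'')^2$, familiar from
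Bakry--\'Emery theory. The integration by parts in Lemma \ref{lem:mu} is standard in
work on the Derrida--Lebowitz--Speer--Spohn equation; see for example \cite{DGJ}.

\section{Setup and notation}

\subsection{Cayley walks and entropic curvature}\label{sub:def}

All our inequalities are homogeneous. We therefore allow arbitrary positive rates, use
counting measure on $\Gamma$, and do not normalize densities $\rho:\Gamma\to(0,\infty)$.
The Laplacian is $\Delta f(x)=\sum_sc(s)(f(x+s)-f(x))$. The logarithmic mean is
$\theta(x,y)=\int_0^1x^{1-\tau}y^\tau\,d\tau$, and
$D\theta=(\partial_1\theta,\partial_2\theta)$ is its gradient.

For an oriented edge $e=(x,x+s)$ with label $s\in S$, put
\[ c(e)=c(s),\quad \rho_e=(\rho(x),\rho(x+s)),\quad \theta_e=\theta(\rho_e),\quad
   \nabla_ef=f(x+s)-f(x). \]
Summing over oriented edges, define
\begin{align*}
\A&=\frac12\sum_ec(e)\,\theta_e(\nabla_ef)^2,\\
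\B&=\frac12\sum_ec(e)\Big[\tfrac12D\theta(\rho_e)\cdot(\Delta\rho)_e\,(\nabla_ef)^2
   -\theta_e\,\nabla_ef\,\nabla_e\Delta f\Big].
\end{align*}
The condition $CD_{ent}(K,N)$ means that $\B\ge K\A+\frac1N\sum_x\rho(x)(\Delta f(x))^2$
for all $\rho$ and $f$. The curvature $K_{ent}$ is the infimum of $\B/\A$ over all $\rho$
and all non-constant $f$.

For $a,a'\in(0,\infty)^2$, put $b(a,a')=D\theta(a')\cdot a-\theta(a)$. By Euler's identity,
$b(a,a')=0$ when $a$ and $a'$ are proportional, and
\[ D\theta(\rho_e)\cdot(\Delta\rho)_e
   =\sum_{s'\in S}c(s')\big[b(\rho_{e+s'},\rho_e)+\theta_{e+s'}-\theta_e\big]. \]
Also $\nabla_e\Delta f=\sum_{s'}c(s')(\nabla_{e+s'}f-\nabla_ef)$. The substitution
$(e,s')\mapsto(e+s',-s')$ now gives the Bochner formula of \cite{EM}:
\begin{equation}\label{eq:bochner}
\begin{gathered}
\B=\frac14\sum_e\sum_{s'\in S}c(e)c(s')\,T(e,s'),\\
T(e,s')=\theta_e(\nabla_{e+s'}f-\nabla_ef)^2+b(\rho_e,\rho_{e+s'})(\nabla_{e+s'}f)^2 .
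\end{gathered}
\end{equation}
The term $T(e,s')$ does not depend on the orientation of $e$. It is non-negative by the
next lemma.

\subsection{Estimates for the logarithmic mean}

\begin{lemma}\label{lem:b}
Let $\xi=\log(a_2/a_1)$ and $\xi'=\log(a_2'/a_1')$. Then
\begin{itemize}
\item[(a)] $b(a,a')\ge\frac43\,\theta(a)\big(\tanh\frac\xi4-\tanh\frac{\xi'}4\big)^2$;
\item[(b)] $b(a,a')=(\frac1{12}+o(1))\,\theta(a)(\xi-\xi')^2$ as $(\xi,\xi')\to(0,0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $H(y)=\int_{-1/2}^{1/2}\cosh(\tau y)\,d\tau=\sinh(y/2)/(y/2)$, so that
$\theta(a)=\sqrt{a_1a_2}\,H(\xi)$. By homogeneity we may assume $a_1a_2=1$. Then
\[ D\theta(1,\ee^y)\cdot a=H(y)\cosh\tfrac{\xi-y}2+2H'(y)\sinh\tfrac{\xi-y}2 . \]
This equals $\theta(a)$ at $y=\xi$. Its derivative in $y$ is $-2M(y)\sinh\frac{\xi-y}2$,
where
\[ M(y)=\tfrac14H(y)-H''(y)=\int_{-1/2}^{1/2}(\tfrac14-\tau^2)\cosh(\tau y)\,d\tau
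   \ge M(0)=\tfrac16 . \]
Hence
\[ \frac{b(a,a')}{\theta(a)}=\frac2{H(\xi)}\int_{\xi'}^{\xi}M(y)\sinh\tfrac{\xi-y}2\,dy
   \ge\frac{4\sinh^2\frac{\xi-\xi'}4}{3H(\xi)} . \]
The identity gives (b). The inequality gives (a), because $H(\xi)\le\cosh^2\frac\xi4$ and
$|\tanh\frac\xi4-\tanh\frac{\xi'}4|\le|\sinh\frac{\xi-\xi'}4|/\cosh\frac\xi4$.
\end{proof}

For $\alpha,\gamma>0$, let
\begin{equation}\label{eq:bag}
\begin{aligned}
b_{\alpha\gamma}&:=b\big((\alpha,1),(1,\gamma)\big)
 =\alpha\,\partial_1\theta(1,\gamma)+\partial_2\theta(1,\gamma)-\theta(\alpha,1)\\
&\phantom{:}=\int_0^1\alpha^\tau\big[\tau(\alpha\gamma)^{1-\tau}
   +(1-\tau)(\alpha\gamma)^{-\tau}-1\big]\,d\tau .
\end{aligned}
\end{equation}
The bracket is non-negative by the inequality of arithmetic and geometric means (AM--GM).
We define $\nu$ by
\begin{equation}\label{eq:nu}
\begin{gathered}
1/\nu=\inf\{F(\alpha,\gamma,p):\alpha,\gamma>0,\ 0\le p\le1\},\\
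F(\alpha,\gamma,p)=\theta(\alpha,1)+\theta(1,\gamma)+p^2b_{\alpha\gamma}+(1-p)^2b_{\gamma\alpha}.
\end{gathered}
\end{equation}
Allowing all real $p$ does not change the infimum.

\begin{lemma}\label{lem:nu}
We have $0.822<\nu\le\sqrt3/2$. The infimum in \eqref{eq:nu} is unchanged if we require
$\alpha,\gamma<1$.
\end{lemma}

\begin{proof}
First, $F(\ee^{-2},\ee^{-2},\frac12)=(3+\ee^2-5\ee^{-2}+\ee^{-4})/8<1.2164$. This gives
$\nu>0.822$.

Suppose $\max(\alpha,\gamma)\ge1$. By symmetry we may assume $\gamma\ge\alpha$. Then
$b_{\gamma\alpha}\ge b_{\alpha\gamma}$ by \eqref{eq:bag}, and so
\[ F\ge\theta(\alpha,1)+\theta(1,\gamma)+\tfrac12b_{\alpha\gamma}
 \ge\int_0^1\big(\gamma^\tau+\tfrac12(1-\tau)\gamma^{-\tau}\big)d\tau\ge\tfrac54 , \]
since the integrand increases in $\gamma\ge1$. This proves the second claim.

Finally, put $\bar p=1-p$. Dropping the terms with $\partial_1\theta$ and using AM--GM, we get
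\begin{align*}
F&\ge\int_0^1\Big[(1-p^2)\alpha^\tau+\bar p^2(1-\tau)\alpha^{-\tau}
   +(1-\bar p^2)\gamma^\tau+p^2(1-\tau)\gamma^{-\tau}\Big]d\tau\\
 &\ge\tfrac43\Big(\bar p\sqrt{1-p^2}+p\sqrt{1-\bar p^2}\Big).
\end{align*}
With $v=p\bar p\le\frac14$, the square of the last bracket is
\[ 1-2v-2v^2+2v\sqrt{2v+v^2}\ge1-2v+4v^2\ge\tfrac34 . \]
Thus $F\ge2/\sqrt3$.
\end{proof}

\subsection{Reduction to cycles}

Consider $\Z_n$ with $n\ge3$, or $\Z$ with $f$ finitely supported, with generators $\pm1$
and unit rates. Write $\rho_j=\rho(j)$, $a_j=(\rho_j,\rho_{j+1})$ and
\[ g_j=f(j+1)-f(j),\quad \theta_j=\theta(a_j),\quad
   \xi_j=\log\frac{\rho_{j+1}}{\rho_j},\quad z_j=\tanh\frac{\xi_j}4,\quad
   u_j=\sqrt{\theta_j}\,|g_j| . \]
Then $\A=\sum_ju_j^2$ and $2\B=\sum_jP_j$, where
\begin{equation}\label{eq:P}
P_j=(\theta_{j-1}+\theta_j)(g_j-g_{j-1})^2+b(a_{j-1},a_j)\,g_j^2+b(a_j,a_{j-1})\,g_{j-1}^2 .
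\end{equation}
The ratio $\theta_j/\theta_{j-1}=\theta(1,\ee^{\xi_j})/\theta(\ee^{-\xi_{j-1}},1)$ increases
in both $\xi_{j-1}$ and $\xi_j$, and it equals $\ee^\xi$ when both are equal to $\xi$.
Consequently
\begin{equation}\label{eq:between}
\bar z_j:=\frac{\sqrt{\theta_j}-\sqrt{\theta_{j-1}}}{\sqrt{\theta_j}+\sqrt{\theta_{j-1}}}
=\tanh\Big(\frac14\log\frac{\theta_j}{\theta_{j-1}}\Big)
\quad\text{lies between $z_{j-1}$ and $z_j$.}
\end{equation}

On $\Z_2$, with $\rho=(x,y)$, $\theta=\theta(x,y)$ and $g=f(1)-f(0)$, formula
\eqref{eq:bochner} gives
\begin{equation}\label{eq:two}
\A=\theta g^2,\qquad
\B=\Big(2\theta+\tfrac12b\big((x,y),(y,x)\big)\Big)g^2
  =\Big(\theta+\frac{(x+y)\theta^2}{2xy}\Big)g^2 .
\end{equation}
Hence $\kappa_2=2$.

For a general Cayley walk, we follow \cite{KLMP} and keep only those terms in
\eqref{eq:bochner} for which $\pm s'$ is the label of $e$. This yields
\begin{equation}\label{eq:orbits}
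\A=\sum_{\{\pm s\}}\sum_{O\in\Gamma/\langle s\rangle}c(s)\A_{s,O},\qquad
\B\ge\sum_{\{\pm s\}}\sum_{O\in\Gamma/\langle s\rangle}c(s)^2\B_{s,O}.
\end{equation}
Here $\A_{s,O}$ and $\B_{s,O}$ are the forms of $\Z_{\ord(s)}$ with unit rates, evaluated on
the restrictions of $\rho$ and $f$ to the coset $O$. In particular,
\begin{equation}\label{eq:reduction}
K_{ent}\ge\min_{s\in S}c(s)\kappa_{\ord(s)} .
\end{equation}

\section{Optimal lower curvature bounds}\label{sec:lower}

\subsection{The optimal bound for infinite dimension}

Let $f$ be non-constant on $\Z_n$, where $n\ge3$. Call $j$ a \emph{cut} if exactly one of
$g_{j-1},g_j$ is positive. Since $\sum g_j=0$, there are at least two cuts. Define
\[ E=\sum_jE_j,\qquad
E_j=\begin{cases}2(u_{j-1}^2+u_j^2)&\text{if $j$ is a cut,}\\
(u_j-u_{j-1})^2&\text{otherwise.}\end{cases} \]
The next lemma compares $\B$ with this unweighted Dirichlet form, whatever the density
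$\rho$ is.

\begin{lemma}\label{lem:key}
For $0<\eps\le8/27$ we have
\[ 2\B\ge\big(\eps-\tfrac38\eps^2\big)E-\tfrac38\eps^2(1+2\eps^2)\A . \]
Moreover, $E\ge\lambda\A$ with $\lambda=4\sin^2\frac\pi{2(n-1)}$.
\end{lemma}

\begin{proof}
The numbers $\Phi_j=\eps(z_ju_j^2-z_{j-1}u_{j-1}^2)$ add up to zero. For the first claim, it
therefore suffices to prove that
\begin{equation}\label{eq:local}
P_j+\Phi_j\ge\big(\eps-\tfrac38\eps^2\big)E_j
  -\tfrac3{16}\eps^2(1+2\eps^2)(u_{j-1}^2+u_j^2).
\end{equation}
Write $w,g,u,z$ for $\theta_{j-1},g_{j-1},u_{j-1},z_{j-1}$, and $w',g',u',z'$ for the same
quantities with index $j$.

\medskip\noindent\textbf{Case 1: $j$ is a cut.}
Then $gg'\le0$, so $P_j\ge u^2+u'^2$. Also $\Phi_j\ge-\eps(u^2+u'^2)$. Since
$1-\eps\ge2\eps$, we obtain $P_j+\Phi_j\ge\eps E_j$.

\medskip\noindent\textbf{Case 2: $j$ is not a cut.}
Then $gg'\ge0$. Put $\delta=|z-z'|\le2$ and
\[ Z=\bar z_j(u+u')-(u'-u)=\frac{2\sqrt{ww'}}{\sqrt w+\sqrt{w'}}\,(|g|-|g'|). \]
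Note that $Z^2\le\frac12(w+w')(g-g')^2$. By \eqref{eq:between},
\begin{equation}\label{eq:flux}
\begin{aligned}
\Phi_j/\eps&\ge\bar z_j(u'^2-u^2)-\delta(u^2+u'^2)\\
&=(u'-u)^2+Z(u'-u)-\delta(u^2+u'^2).
\end{aligned}
\end{equation}
Next we use Lemma \ref{lem:b}(a), followed by the inequality
$x(g-g')^2+yg'^2\ge\frac{xy}{x+y}g^2$ for $x>0$, $y\ge0$. This gives
\begin{align*}
P_j&\ge\tfrac13(w+w')(g-g')^2+w\big[\tfrac23(g-g')^2+\tfrac43\delta^2g'^2\big]
   +w'\big[\tfrac23(g-g')^2+\tfrac43\delta^2g^2\big]\\
&\ge\tfrac23Z^2+\varphi(\delta)(u^2+u'^2),\qquad\text{where }
  \varphi(\delta)=\frac{4\delta^2}{3(1+2\delta^2)} .
\end{align*}
We add $\eps$ times \eqref{eq:flux} and use
$\frac23Z^2+\eps Z(u'-u)\ge-\frac38\eps^2(u'-u)^2$. Then \eqref{eq:local} reduces to
\[ \eps\delta-\varphi(\delta)\le\tfrac3{16}\eps^2(1+2\eps^2)\qquad(0\le\delta\le2). \]
For $\delta\le\eps$, this follows from $\varphi(\delta)\ge4\delta^2/(3(1+2\eps^2))$ by completing
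the square. For $\eps\le\delta\le2$ the left side is non-positive. Indeed, the concave
function $4\delta-3\eps(1+2\delta^2)$ is non-negative at $\delta=\eps$ and at $\delta=2$.

\medskip
For the second claim, note that the cuts divide the cycle into arcs with $m\le n-1$ edges.
After relabelling, each arc contributes
\[ 2u_1^2+\sum_{i=2}^m(u_i-u_{i-1})^2+2u_m^2 \]
to $E$. The matrix of this form has non-positive off-diagonal entries. It has the positive
eigenvector $\sin(\pi(i-\frac12)/m)$, with eigenvalue $4\sin^2\frac\pi{2m}\ge\lambda$. This is
therefore its smallest eigenvalue.
\end{proof}

\begin{theorem}\label{thm:32}
We have $\kappa_n\ge32/n^4$ for all $n\ge2$, with equality for $n=2$.
\end{theorem}

\begin{proof}
We know that $\kappa_2=2$. For $n=3$, the relation $g_0+g_1+g_2=0$ gives
\[ 2\B\ge\sum_j\theta_j\big[(g_j-g_{j-1})^2+(g_j-g_{j+1})^2\big]\ge\tfrac92\A . \]
The $4$-cycle is also a Cayley graph of $\Z_2^2$, so $\kappa_4\ge2$ by \eqref{eq:reduction}.

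For $5\le n\le8$, Lemma \ref{lem:key} with $\eps=\frac14$ gives
$\kappa_n\ge(232\lambda-27)/2048$. The resulting bounds are as follows.
\[ \begin{array}{c|cccc}
n&5&6&7&8\\\hline
\lambda>&0.585&0.381&0.267&0.198\\
n^4\kappa_n>&33&38&40&37
\end{array} \]

For $n\ge9$, put $x=1/(n-1)\le\frac18$. Then
$\pi^2x^2(1-\pi^2x^2/12)\le\lambda\le\pi^2x^2<0.16$. The choice $\eps=4\lambda/3$ is admissible
and gives
\[ \kappa_n\ge\frac{\lambda^2}3\Big(1-\lambda-\frac{32}9\lambda^2\Big)
   \ge\frac{\lambda^2}3(1-2\lambda)\ge\frac{\pi^4x^4}3(1-22x^2). \]
Hence $n^4\kappa_n\ge\frac{\pi^4}3(1+x)^4(1-22x^2)$. The function $(1+x)^4(1-22x^2)$ is
log-concave on $[0,\frac18]$ and at least $1$ at both endpoints. Thus
$n^4\kappa_n\ge\pi^4/3>32$.
\end{proof}

Together with \eqref{eq:reduction}, this proves the assertions of Theorem \ref{thm:main}
concerning $N=\infty$.

\subsection{The optimal bound for finite dimension}

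\begin{theorem}\label{thm:dim}
Every Cayley walk satisfies $CD_{ent}(0,\nu|S\setminus S_2|+|S_2|)$. If $N<2\nu$, then all
sufficiently long cycles violate $CD_{ent}(0,N)$.
\end{theorem}

\begin{proof}
Consider first $\Z_n$ with $n\ge3$. If $\Delta f(j)=g_j-g_{j-1}\neq0$, then \eqref{eq:P} reads
\[ P_j=\rho_j(\Delta f(j))^2\,
 F\Big(\frac{\rho_{j-1}}{\rho_j},\frac{\rho_{j+1}}{\rho_j},\frac{g_j}{g_j-g_{j-1}}\Big). \]
Hence $\B\ge\frac1{2\nu}\sum\rho(\Delta f)^2$.

On $\Z_2$, Lazarevi\'c's classical inequality $(\sinh t/t)^3\ge\cosh t$ says that
$\theta^3\ge xy(x+y)/2$. So \eqref{eq:two} and AM--GM give
$\B\ge(x+y)g^2=\sum\rho(\Delta f)^2$. This is \cite[Proposition 2.2(g)]{KLMP}.

In general, write $\Delta=\sum_{\{\pm s\}}\Delta_s$, where $\Delta_s$ collects the jumps by
$\pm s$. Put $N_s=1$ for $s\in S_2$ and $N_s=2\nu$ otherwise. By \eqref{eq:orbits} and
Cauchy--Schwarz,
\[ \B\ge\sum_x\rho(x)\sum_{\{\pm s\}}\frac{(\Delta_sf(x))^2}{N_s}
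   \ge\frac{\sum_x\rho(x)(\Delta f(x))^2}{\sum_{\{\pm s\}}N_s} . \]
This is the first claim.

Now let $N<2\nu$. By Lemma \ref{lem:nu} there are $\alpha,\gamma<1$ and $p$ with
$F(\alpha,\gamma,p)<2/N$. For $n\ge2R+5$, define
\begin{align*}
\rho_j&=\gamma^j,& \rho_{-j}&=\alpha^j&&(0\le j\le R+2),\\
f(j)&=pj,& f(-j)&=(1-p)j&&(0\le j\le R).
\end{align*}
Elsewhere put $\rho=1$ and $f=0$. Then $P_0=F(\alpha,\gamma,p)$. The four terms with
$|j|\in\{R,R+1\}$ are $O(R^2\max(\alpha,\gamma)^R)$, and all other $P_j$ vanish. For large $R$
we get $\B<1/N$, whereas $\sum\rho(\Delta f)^2\ge\rho_0(\Delta f(0))^2=1$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Exact asymptotics for cycles}\label{sec:cycle}

\subsection{The variational problem}

For $\rho\in\mathcal C$, let $J(\rho)$ be the quotient of integrals in Theorem
\ref{thm:cycle}, and put $\mu=\inf J=12\kappa_*$. Call $\rho$ \emph{tame} if, near each
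endpoint, $\log\rho$ is an affine function minus $c/y$. Here $c>0$ is a constant and $y$ is
the distance to that endpoint.

\begin{lemma}\label{lem:mu}
The number $\mu$ is the infimum of $J$ over tame functions, and
$36\pi^4\le\mu\le\frac{128}3\pi^4$.
\end{lemma}

\begin{proof}
The upper bound is the value of $J$ at $\sin^4(\pi x)$.

Let $\rho=\ee^V\in\mathcal C$ with $J(\rho)<\infty$. The function $V$ is $C^1$ and tends to
$-\infty$ at both ends. So there are $x_0$ arbitrarily close to $0$ and $x_1$ arbitrarily
close to $1$ with $V'(x_0)\ge0\ge V'(x_1)$. Fix $\eta>0$, and put
\[ \chi(y)=-\frac{y^2}{\eta-y}=\eta+y-\frac{\eta^2}{\eta-y}\qquad(0\le y<\eta). \]
Keep $V$ on $[x_0,x_1]$, and continue it by
\begin{align*}
\widetilde V(x_1+y)&=V(x_1)+V'(x_1)y+\chi(y),\\
\widetilde V(x_0-y)&=V(x_0)-V'(x_0)y+\chi(y).
\end{align*}
As $\chi(0)=\chi'(0)=0$, the new function lies in $H^2_{loc}$. The two new pieces contribute at
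most $(\rho(x_0)+\rho(x_1))\int_0^\eta\ee^\chi\chi''^2$ to the numerator of $J$, and this tends
to $0$ as $x_0\to0$, $x_1\to1$. The denominator is at least $\int_{x_0}^{x_1}\rho$. Rescaling
the domain to $(0,1)$ gives a tame function and multiplies the quotient by at most
$(1+2\eta)^4$. Letting $\eta\to0$ proves the first claim.

For tame $\rho$, put $w=\rho^{1/2}\in H^2_0(0,1)$ and $v=\rho^{1/4}$. Integration by parts gives
$3\int w''w'^2/w=\int w'^4/w^2$, and hence
\[ \int\rho((\log\rho)'')^2=4\int\Big(w''-\frac{w'^2}w\Big)^2
   =4\int w''^2+\frac{64}3\int v'^4 . \]
The lowest eigenvalue of the clamped beam on $[0,1]$ is $(4.730\ldots)^4>5\pi^4$, so
$\int w''^2\ge5\pi^4\int\rho$. By \cite[Theorem 256]{HLP}, applied to both halves of the
interval, $\int v'^4\ge\frac34\pi^4\int v^4$ whenever $v(0)=v(1)=0$. Thus
$J(\rho)\ge20\pi^4+16\pi^4$.
\end{proof}

\subsection{The upper bound}

For $L\ge8$, let $\kappa_L^\circ$ be the infimum of $\B/\A$ on $\Z$ over all positive $\rho$ and
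all $f\ne0$ supported in $\{4,\dots,L-4\}$. Such a pair can be transplanted to $\Z_L$, so
$\kappa_L\le\kappa_L^\circ$.

\begin{proposition}\label{prop:upper}
We have $\limsup_{L\to\infty}L^4\kappa_L^\circ\le\kappa_*$. In particular,
$C_0:=\sup_{L\ge8}L^4\kappa^\circ_L$ is finite.
\end{proposition}

\begin{proof}
Let $\rho=\ee^V$ be tame, and put $j_0=\lfloor L/\log^2L\rfloor$. Let $\rho_j=\rho(j/L)$ for
$0<j<L$, and $\rho_j=1$ otherwise. Let $f(j)=j$ for $j_0\le j\le L-j_0$, and $f(j)=0$ otherwise.

At distance at least $(j_0-2)/L$ from the endpoints we have $|V'|=O(\log^4L)$. So in this
range $\xi_j\to0$, and $\rho(x)=(1+o(1))\rho_j$ for $|x-j/L|\le1/L$, both uniformly. It follows
that $\A\ge(1+o(1))L\int\rho$.

The four terms $P_j$ with $j\in\{j_0-1,j_0,L-j_0,L-j_0+1\}$ are $O(L^2\ee^{-c\log^2L})$ for some
$c>0$, by tameness. The remaining non-zero terms have $j_0<j<L-j_0$ and $g_{j-1}=g_j=1$. For
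these, Lemma \ref{lem:b}(b) gives
\[ P_j=(\tfrac16+o(1))\rho_j(\xi_j-\xi_{j-1})^2 . \]
Put $\psi_j(x)=(1/L-|x-j/L|)_+$. Then $\xi_j-\xi_{j-1}=\int V''\psi_j$, and Cauchy--Schwarz gives
$(\xi_j-\xi_{j-1})^2\le L^{-2}\int V''^2\psi_j$. Since $\sum_j\psi_j\le1/L$, we conclude that
\[ \B\le(\tfrac1{12}+o(1))L^{-3}\int\rho V''^2 . \]
Thus $\limsup L^4\kappa_L^\circ\le J(\rho)/12$, and Lemma \ref{lem:mu} finishes the proof.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
We have $\liminf_{n\to\infty}n^4\kappa_n\ge\kappa_*$.
\end{proposition}

\begin{proof}
Consider pairs $(\rho,f)$ on $\Z_n$, along a sequence $n\to\infty$, with
$n^4\B/\A\to\ell<\infty$. We have to show that $12\ell\ge\mu$. Rotate the cycle so that $0$ is
a cut, and normalize so that $\A=n$. Then
\begin{equation}\label{eq:total}
\sum_jP_j=(2\ell+o(1))n^{-3}.
\end{equation}

\medskip\noindent\textbf{Step 1: compactness.}
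Lemma \ref{lem:key} with $\eps=n^{-2}$ gives $E=O(1/n)$. Let $U_n$ be the piecewise linear
function on $[0,1]$ with $U_n(j/n)=u_j$. Then $\int U_n'^2\le nE=O(1)$ and
$U_n(0)^2=U_n(1)^2\le E\to0$. Along a subsequence, $U_n$ therefore converges uniformly to a
continuous function $U\ge0$ with $U(0)=U(1)=0$ and $\int U^2=1$.

\medskip\noindent\textbf{Step 2: the density converges to $U^2$.}
Fix a compact interval $I\subset\{U>0\}$. The following statements hold uniformly for $j/n$
in a slightly larger interval, on which the $u_j$ are bounded above and away from zero.

We have $P_j\ge u_{j-1}^2(g_j/g_{j-1}-1)^2$. By \eqref{eq:total} and Cauchy--Schwarz, it follows
that $\sum|g_j/g_{j-1}-1|=O(1/n)$. Replacing $(\rho,f)$ by $(t^2\rho,f/t)$ changes none of
$u_j$, $\xi_j$, $P_j$. With a suitable $t=t(n,I)\neq0$, we may thus assume that $g_j\to1$. Then
$\theta_j=U(j/n)^2+o(1)$.

Now Lemma \ref{lem:b}(a) and \eqref{eq:total} give $z_j-z_{j-1}\to0$. Also $\bar z_j\to0$, since
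$\theta_j/\theta_{j-1}\to1$. By \eqref{eq:between} we get $z_j\to0$. Hence $\xi_j\to0$ and
$\rho_j=U(j/n)^2+o(1)$.

\medskip\noindent\textbf{Step 3: lower semicontinuity.}
Let $W_n$ be equal to $n^2(\xi_j-\xi_{j-1})$ on $[j/n,(j+1)/n)$. By Step 2 and Lemma
\ref{lem:b}(b), we have $P_j\ge(\frac16+o(1))\rho_j(\xi_j-\xi_{j-1})^2$. So
\[ \int_IU^2W_n^2\le(6+o(1))\,n^3\sum_{j:\ [j/n,(j+1)/n)\cap I\ne\emptyset}P_j . \]
In particular, $W_n$ is bounded in $L^2(I)$. It is the second difference quotient of
$\log\rho_j$, which converges uniformly to $\log U^2$. Summation by parts against a test
function shows that $W_n\to(\log U^2)''$ in the sense of distributions. Thus
$\log U^2\in H^2(I)$, and the convergence holds weakly in $L^2(I)$.

We apply weak lower semicontinuity on finitely many disjoint intervals $I$, add the results
using \eqref{eq:total}, and then exhaust $\{U>0\}$. This gives
\[ \int_{\{U>0\}}U^2\big((\log U^2)''\big)^2\le12\ell . \]
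Each component $I'$ of $\{U>0\}$ has length at most $1$, and $U^2|_{I'}$ belongs to $\mathcal C$
after rescaling. So $I'$ contributes at least $\mu|I'|^{-4}\int_{I'}U^2\ge\mu\int_{I'}U^2$.
Summing over the components gives $\mu\le12\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
The limit follows from Propositions \ref{prop:upper} and \ref{prop:lower}, and the bounds on
$\kappa_*$ from Lemma \ref{lem:mu}. As every $\kappa_n$ is positive, we also get
$r^4\min_{2\le n\le r}\kappa_n\to\kappa_*$. The last assertion then follows from
\eqref{eq:reduction}, with cycles showing optimality.
\end{proof}

\section{Upper curvature bounds and examples}\label{sec:upper}

\subsection{Localization along one generator}

A density can be concentrated along the direction of one generator at no cost in $\B$. The
other generators are felt only when this line returns close to itself.

\begin{proposition}\label{prop:tube}
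Consider a Cayley walk, and let $s\in S$.
\begin{itemize}
\item[(a)] If $\langle s\rangle\cap R_s=\{0\}$, then $K_{ent}\le c(s)\kappa_{\ord(s)}$.
\item[(b)] If $L\ge8$ and $js\notin R_s$ for $1\le j\le L$, then
$K_{ent}\le c(s)\kappa_L^\circ\le C_0\,c(s)L^{-4}$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (a), let $I=I_0=\Z_{\ord(s)}$. In case (b), let $I=\{0,\dots,L\}$ and
$I_0=\{2,\dots,L-2\}$. Let $(\rho^1,f^1)$ be a test pair for $\kappa_{\ord(s)}$ or
$\kappa_L^\circ$, respectively, and let $\A^1,\B^1$ be the values of its forms. With
$S'=S\setminus\{\pm s\}$, put
\[ X=\{js:j\in I_0\},\qquad Y=\{js+y:j\in I,\ y\in S'\cup\{0\}\}. \]
The hypothesis on $R_s$ has two consequences. Each point of $Y$ determines $j$ and $y$
uniquely; we call $j$ its coordinate. Moreover, two points of $Y$ which differ by an element
of $S'$ have the same coordinate.

Let $h(x)=\min(2,\operatorname{dist}(x,X))$, so that $\{h\le1\}\subset Y$. For $\eps>0$, define
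\[ (\rho(x),f(x))=\begin{cases}
(\eps^{h(x)}\rho^1(j),\,f^1(j))&\text{if $x\in Y$ has coordinate $j$,}\\
(\eps^2,\,0)&\text{if $x\notin Y$.}\end{cases} \]
We claim that $\A\to c(s)\A^1$ and $\B\to c(s)^2\B^1$ as $\eps\to0$. This implies the
proposition.

The edges with both ends in $X$ have label $\pm s$, and they contribute exactly $c(s)\A^1$ to
$\A$. For all other edges, $\theta_e\to0$. This proves the claim for $\A$.

For $\B$ we use the formula $\partial_1\theta(1,\ee^t)=(\ee^t-1-t)/t^2$. Along any edge $(x',y')$,
the ratio $\rho(y')/\rho(x')$ has order $\eps^{h(y')-h(x')}$, and $|h(y')-h(x')|\le1$. Hence
\begin{equation}\label{eq:partials}
\begin{gathered}
\partial_i\theta(\rho(x'),\rho(y'))=o(1/\eps)\quad(i=1,2),\\
\partial_1\theta(\rho(x'),\rho(y'))\to0\quad\text{if }h(y')>h(x').
\end{gathered}
\end{equation}
We examine the terms $T(e,s')$ in \eqref{eq:bochner}, writing $e=(x,y)$ and $e+s'=(x',y')$.
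Recall that $f$ does not depend on $\eps$.

\medskip\noindent\textbf{Case 1: $x,y\notin X$.}
Then $\rho_e=O(\eps)$, and $T(e,s')\to0$ by \eqref{eq:partials}.

\medskip\noindent\textbf{Case 2: exactly one end of $e$, say $x$, lies in $X$.}
Then $\theta_e\to0$ and $\rho(y)=O(\eps)$. By \eqref{eq:partials},
\[ T(e,s')=(f(y')-f(x'))^2\,\partial_1\theta(\rho(x'),\rho(y'))\,\rho(x)+o(1). \]
This tends to $0$ if $h(y')>h(x')$. Otherwise $h(y')\le h(x')\le1$, so $x',y'\in Y$. If the
label of $e$ lies in $S'$, then $x'$ and $y'$ have the same coordinate. If the label is
$\pm s$, then we are in case (b) and $x$ is an end of the segment $X$. The coordinates of $x'$
and $y'$ are then both at most $3$ or both at least $L-3$. In either situation $f(x')=f(y')$,
so again $T(e,s')\to0$.

\medskip\noindent\textbf{Case 3: $x,y\in X$.}
If $s'\in S'$, then $\rho_{e+s'}=\eps\rho_e$ and $\nabla_{e+s'}f=\nabla_ef$, so $T(e,s')=0$. The terms
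with $s'=\pm s$ are those of $\B^1$, and they contribute exactly $c(s)^2\B^1$. In case (b) we use
here that every term involving an edge outside $I_0$ vanishes, because $f^1$ is supported in
$\{4,\dots,L-4\}$.
\end{proof}

Theorem \ref{thm:general}(a) follows from \eqref{eq:reduction} and Proposition
\ref{prop:tube}(a). For example, the torus $\Z_{n_1}\times\dots\times\Z_{n_d}$ with rates $c_i$
in the coordinate directions has curvature exactly $\min_ic_i\kappa_{n_i}$.

\subsection{Random generators}

\begin{proof}[Proof of Theorem \ref{thm:general}(b)]
The lower bound is part of Theorem \ref{thm:main}. Let $n$ be the exponent of the ambient
group $G$, and put $\delta=\eta/(24d^4)$ and $L_i=\lfloor\delta\ord(s_i)\rfloor\le\delta n$.

Condition on $s_i\ne0$. Every element of $R_{s_i}$ has the form $\sum_{l\ne i}m_ls_l$ with integers
$m_l$ satisfying $\sum|m_l|\le3$. There are at most $(2d)^3$ such coefficient vectors. Let
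$1\le j\le L_i$. The zero vector does not give $js_i$, since $j<\ord(s_i)$. If some $m_l\neq0$, then
$m_ls_l$ is uniform on the subgroup $m_lG$, which has at least $n/3$ elements. So the sum equals
$js_i$ with probability at most $3/n$.

By a union bound, outside an event of probability at most
$d\,(2d)^3\,\delta n\cdot3/n=\eta$, we have $js_i\notin R_{s_i}$ for all $i$ and all $1\le j\le L_i$.
Choose $s_i$ of order $r$. If $L_i\ge8$, then Proposition \ref{prop:tube}(b) gives
$K_{ent}\le16C_0q(\delta r)^{-4}$. Otherwise $r<8/\delta$. In this case we take $\rho\equiv1$, for which
\[ \frac\B\A=\frac{\sum(\Delta f)^2}{-\sum f\Delta f}\le2\sum_sc(s)\le4dq . \]
In both cases, $K_{ent}\le C(d,\eta)\,q\,r^{-4}$.
\end{proof}

\subsection{Circulant graphs of small diameter}

\begin{proof}[Proof of Theorem \ref{thm:general}(c)]
The lower bound follows from Theorem \ref{thm:main}, since $r\le|\Gamma|\le(2\diam+1)^d$.

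For optimality, let $m$ be large and put $k=4^{d-1}$. Take $\Gamma=\Z_{km^d}$ and $c\equiv q$, with
generators $\pm1$ and
\[ \pm s_i,\qquad s_i=4^{i-1}m^d+m^i\qquad(1\le i\le d-1). \]
Every residue can be written as $y_0+k\sum_{i=1}^{d-1}y_im^i$ with $0\le y_0<km$ and $0\le y_i<m$.
Since $ks_i=km^i$ in $\Gamma$, we get $\diam\le dkm$.

Let $l_1,\dots,l_{d-1}$ be integers with $0<\sum|l_i|\le3$. Then $\sum l_i4^{i-1}$ is non-zero,
because its first non-zero coefficient is not divisible by $4$. Its absolute value is less than
$k$. Also $|\sum l_im^i|\le3m^{d-1}\le m^d/2$. Thus the integer $\sum l_is_i$ has distance at least
$m^d/2$ from $km^d\Z$.

Proposition \ref{prop:tube}(b) therefore applies with $s=1$ and $L=\lfloor m^d/3\rfloor$. It gives
\[ K_{ent}\le C_0\,q\,L^{-4}\le C(d)\,q\,\diam^{-4d}. \]
The diameter tends to infinity with $m$, so the exponent $4d$ cannot be lowered.
\end{proof}

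\section{Some open questions}\label{sec:open}

\begin{itemize}
\item Is there a closed form for $\kappa_*$? Does $n^4\kappa_n\ge\kappa_*$ hold for all $n\ge4$? It
does for $n=4$, where $n^4\kappa_n=512$.
\item Is the infimum in \eqref{eq:nu} attained with $\alpha=\gamma$? Furthermore, our optimality
proof for $\nu$ uses $|S|=2$. What is the best dimension for each larger value of $|S|$?
\item Theorem \ref{thm:general} gives no matching upper bound for generating sets with many
short relations. Can $K_{ent}$ always be read off from the lattice of relations, up to factors
depending only on $|S|$?
\end{itemize}

\end{document}
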